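\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the van der Corput exponent of sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11N35, 42A05}
\keywords{Van der Corput property, sums of two squares, difference sets, positive definiteness, large sieve}

\begin{abstract}
Let $\gamma(N)$ be the least constant term of a non-negative cosine polynomial which equals $1$ at the origin and whose frequencies are sums of two squares not exceeding $N$. We prove that $N^{-2/5-\varepsilon}\ll\gamma(N)\ll N^{-1/5+\varepsilon}$. The lower bound shows that the van der Corput exponent of sums of two squares is not $1/2$. Consequently neither the van der Corput method nor the Lov\'asz number can match Younis's construction of $N^{1/2}$ integers up to $N$, no two of which differ by a sum of two squares.
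\end{abstract}

\maketitle

\section{Introduction}

A set $\mathcal D$ of positive integers is a \textit{van der Corput set} if there are non-negative cosine polynomials with frequencies in $\mathcal D\cup\{0\}$, value $1$ at the origin and arbitrarily small constant term (\cite{KMF}, \cite{Montgomery}, \cite{Ruzsa}). The least constant term attainable with frequencies up to $N$ is denoted by $\gamma(N)$. If no two elements of a set $A\subset\{1,\dots,N\}$ differ by an element of $\mathcal D$, then
\begin{equation}\label{r:delsarte}
|A|\le 2N\gamma(N).
\end{equation}
This inequality has given power savings for shifted primes (\cite{Green}) and for cubes (\cite{FLMMR}). For bounds on $\gamma$ in the case of squares, see \cite{FLsq} and \cite{Slijepcevic}.

Here $\mathcal D$ will be the set of sums of two squares. Rice proved in \cite{Rice} that in this case $|A|\ll N\exp(-c\sqrt{\log N})$. Fan and Lott proved in \cite{FL} that $\gamma(N)\ll N^{-1/8+\varepsilon}$, and hence that $|A|\ll N^{7/8+\varepsilon}$. In the other direction, Younis constructed in \cite{Younis} admissible sets with $|A|\gg N^{1/2}$, so that $\gamma(N)\gg N^{-1/2}$ by (\ref{r:delsarte}). These results leave the exponent of $\gamma$ between $1/8$ and $1/2$. In particular they leave open whether $\gamma(N)=N^{-1/2+o(1)}$, which would prove that Younis's exponent is optimal.

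We answer this question in the negative, and narrow the range from both sides: the exponent lies between $1/5$ and $2/5$. We do not determine its exact value. We show that Zhao's conjecture on the large sieve with square moduli would replace $2/5$ by $1/3$.

The results are stated in Section 2. In Section 3 we construct the polynomial, using two propositions which are proved in Sections 4 and 5. Section 6 contains the lower bound. In Section 7 we apply the same argument to positive definite matrices and the Lov\'asz number.

\section{Definitions and the main result}

Let $\mathcal S$ be the set of positive integers of the form $u^2+v^2$, $u,v\in\mathbf Z$, and let $r(n)$ be the number of such representations of $n$. We denote by $\mathcal T_N$ the set of polynomials
\begin{equation}\label{r:cosine}
T(x)=a_0+\sum_{n\in\mathcal S,\ n\le N}a_n\cos(2\pi nx)
\end{equation}
with real coefficients of arbitrary sign, such that $T(0)=1$ and $T\ge0$ everywhere. Thus
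\[
\gamma(N)=\inf_{T\in\mathcal T_N}a_0 .
\]

We write $e(x)=\exp(2\pi ix)$. The letter $p$ denotes a prime, and $\tau(n)$, $\omega(n)$ are the numbers of divisors and of distinct prime factors of $n$. Rationals $\alpha=a/q$ are written in lowest terms with $q\ge1$. Complex powers are taken on the principal branch. Implied constants may depend on $\varepsilon>0$, whose value may change from line to line.

\begin{theorem}\label{t:main}
For every $\varepsilon>0$,
\[
N^{-2/5-\varepsilon}\ll\gamma(N)\ll N^{-1/5+\varepsilon}.
\]
\end{theorem}

Both bounds are governed by one property of $\mathcal S$:
\begin{equation}\label{r:inert}
n\in\mathcal S,\quad p\equiv3\ (\mathrm{mod}\ 4),\quad p\mid n\quad\Longrightarrow\quad p^2\mid n .
\end{equation}
The exponential sum with weights $r(n)$ has a negative main term at the non-integral fractions $a/p$, $p\equiv 3\pmod 4$. By (\ref{r:inert}), the frequencies divisible by $p$ which can compensate for it are divisible by $p^2$, and so they create new peaks at the fractions $a/p^2$. This leads to the following constant. Let $\Delta(Q,N)$ be the least number such that
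\begin{equation}\label{r:sieve}
\sum_{q\le Q}\ \sum_{\substack{1\le a\le q^2\\ (a,q)=1}}\Bigl|\sum_{n=0}^{N}b_ne(an/q^2)\Bigr|^2\le\Delta(Q,N)\sum_{n=0}^N|b_n|^2
\end{equation}
for all complex numbers $b_n$.

\begin{theorem}\label{t:sieve}
For all $N\ge1$ and all sufficiently large $P$,
\[
\gamma(N)\gg\frac{P^2}{\Delta(2P,N)\log P}.
\]
\end{theorem}

Baier and Zhao proved in \cite{BZ} that
\begin{equation}\label{r:BZ}
\Delta(Q,N)\ll(NQ)^{\varepsilon}\bigl(Q^3+N+\min\{NQ^{1/2},N^{1/2}Q^2\}\bigr).
\end{equation}
Theorem \ref{t:sieve} with $P=N^{2/5}$ therefore gives the lower bound in Theorem \ref{t:main}. Zhao conjectured in \cite{Zhao} that the last term in (\ref{r:BZ}) can be omitted. Choosing $P=N^{1/3}$ we obtain:

\begin{corollary}
If $\Delta(Q,N)\ll(NQ)^\varepsilon(Q^3+N)$ for every $\varepsilon>0$, then $\gamma(N)\gg N^{-1/3-\varepsilon}$ for every $\varepsilon>0$.
\end{corollary}

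\section{Construction of the trigonometric polynomial}

We combine dilates of one exponential sum, with weights which are geometric along the powers of each prime. Geometric weights were used by Slijep\v cevi\'c to cancel the negative contributions of Gauss sums in the case of squares (\cite{Slijepcevic}, Lemma 1). We attach the weights to differences of consecutive dilates. Each rational is then affected by only a few terms, which allows us to truncate the combination with a small error.

The basic sum is
\begin{equation}\label{r:f}
f(x,Y)=\sum_{m\ge1}\frac{r(m)}{\sqrt m}\,\exp(-2\pi mY)\,e(mx),\qquad Y>0 .
\end{equation}
For a rational $\alpha=a/q$ we put
\[
g(\alpha)=\Bigl(\frac1q\sum_{n=1}^{q}e(\alpha n^2)\Bigr)^2 .
\]
If $\chi$ is the non-principal character modulo $4$, the evaluation of Gauss sums gives
\begin{equation}\label{r:gauss}
g(\alpha)=\begin{cases}
\chi(q)/q,& q\text{ odd},\\
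0,& q\equiv2\ (\mathrm{mod}\ 4),\\
2i\chi(a)/q,& 4\mid q .
\end{cases}
\end{equation}
In particular $|g(\alpha)|\le\min\{1,2/q\}$. Let $\mathcal A(x,Y)$ be the set of rationals $\alpha=a/q$ such that $|x-\alpha|<1/(2q^2)$ and $q^2Y<1$, and let $c_0=\pi/\sqrt2$.

\begin{proposition}\label{p:sum}
Let $x\in\mathbf R$, $0<Y\le1/2$ and $L=\log(2/Y)$. Then $|\mathcal A(x,Y)|\ll L$ and
\[
f(x,Y)=c_0\sum_{\alpha\in\mathcal A(x,Y)}g(\alpha)\bigl(Y-i(x-\alpha)\bigr)^{-1/2}+O(L^2).
\]
For every rational $\alpha\notin\mathcal A(x,Y)$, we have $g(\alpha)(Y-i(x-\alpha))^{-1/2}=O(1)$.
\end{proposition}

We now describe the dilations. Put $\varpi_2=2$, and $\varpi_p=p^2$ for $p\equiv3\pmod 4$. Let $\mathcal K$ be the set of all products of powers of these generators, including $1$. Then $k\mathcal S\subset\mathcal S$ for $k\in\mathcal K$. Each $k\in\mathcal K$ is a square or twice a square, so
\begin{equation}\label{r:count}
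|\{k\in\mathcal K:k\le D^2\}|\le 2D .
\end{equation}
For a family of functions $(h_k)_{k\in\mathcal K}$ we define
\[
\nabla h_k=\sum_{d}(-1)^{\omega(d)}h_{k/d},
\]
where $d$ runs over the $2^{\omega(k)}$ products of distinct generators dividing $k$. Finally, we put $g_k(\alpha)=g(k\alpha)$ and, for $D\ge1$,
\begin{equation}\label{r:GD}
G_D(\alpha)=\sum_{k\in\mathcal K,\ k\le D^2}k^{-1/2}\,\nabla g_k(\alpha).
\end{equation}

\begin{proposition}\label{p:local}
Let $\alpha=a/q$. Then $\nabla g_k(\alpha)=0$ unless $k\mid q^2$, and in particular $G_D(0)=1$. For every complex $w$ with $|\arg w|\le\pi/4$,
\begin{equation}\label{r:local}
\Re\bigl(G_D(\alpha)w\bigr)\ge-2\tau(q^2)^2\min\Bigl\{\frac1D,\frac Dq\Bigr\}|w| .
\end{equation}
\end{proposition}

Assuming the two propositions, we prove the upper bound in Theorem \ref{t:main}. Let $N$ be large, and put $X=N/\log N$ and $D=X^{1/5}$. Until the end of this section $k$ runs over the elements of $\mathcal K$ not exceeding $D^2$. We define
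\begin{equation}\label{r:F}
f_k(x)=k^{1/2}f(kx,k/X),\qquad F(x)=\sum_k k^{-1/2}\,\nabla f_k(x).
\end{equation}
The series $F$ has real coefficients, and all its frequencies belong to $\mathcal S$.

\begin{proposition}\label{p:F}
There is a constant $C=C(\varepsilon)$ such that $\Re F(x)\ge-CX^{3/10+\varepsilon}$ for all $x$, and $F(0)\ge c_0X^{1/2}-CX^{3/10+\varepsilon}$.
\end{proposition}

\begin{proof}
Fix $x$, and put
\[
w(\alpha)=\bigl(X^{-1}-i(x-\alpha)\bigr)^{-1/2},\qquad
\mathcal A_k=\{\alpha\in\mathbf Q:k\alpha\in\mathcal A(kx,k/X)\}.
\]
Note that $|\arg w(\alpha)|<\pi/4$. Every $\alpha\in\mathcal A_k$ has denominator at most $k(X/k)^{1/2}\le X$ and satisfies $|x-\alpha|<1/2$. By Proposition \ref{p:sum}, $|\mathcal A_k|\ll\log X$ and
\[
f_k(x)=c_0\sum_{\alpha\in\mathcal A_k}g_k(\alpha)w(\alpha)+O(k^{1/2}\log^2X),
\]
while $g_k(\alpha)w(\alpha)\ll k^{1/2}$ for $\alpha\notin\mathcal A_k$.

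Let $\mathcal B_k$ be the union of the sets $\mathcal A_{k/d}$, with $d$ as in the definition of $\nabla$. By the divisor bound $|\mathcal B_k|\ll X^\varepsilon$. Extending each sum over $\mathcal A_{k/d}$ to $\mathcal B_k$, we get
\begin{equation}\label{r:Bk}
k^{-1/2}\nabla f_k(x)=c_0\sum_{\alpha\in\mathcal B_k}k^{-1/2}\nabla g_k(\alpha)w(\alpha)+O(X^\varepsilon),
\end{equation}
and
\begin{equation}\label{r:outside}
k^{-1/2}\nabla g_k(\alpha)w(\alpha)\ll X^\varepsilon\qquad(\alpha\notin\mathcal B_k).
\end{equation}

Let $\mathcal B=\bigcup_k\mathcal B_k$. Then $|\mathcal B|\ll DX^\varepsilon$ by (\ref{r:count}). We sum (\ref{r:Bk}) over $k$, and extend every inner sum to $\mathcal B$. By Proposition \ref{p:local}, for each $\alpha\in\mathcal B$ only $O(X^\varepsilon)$ of the added terms are non-zero, and each of them satisfies (\ref{r:outside}). Hence
\begin{equation}\label{r:B}
F(x)=c_0\sum_{\alpha\in\mathcal B}G_D(\alpha)w(\alpha)+O(DX^\varepsilon).
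\end{equation}
In view of (\ref{r:local}), it remains to estimate
\[
E=\sum_{\alpha=a/q\in\mathcal B}\frac{D}{\max\{q,D^2\}}\,|w(\alpha)| .
\]

We divide $\mathcal B$ into $O(\log^2X)$ classes of the form
\[
Q\le\max\{q,D^2\}<2Q,\qquad R\le|w(\alpha)|^{-2}<2R,
\]
where $Q\ge D^2$ and $R\ge1/X$. The elements of one class lie within $2R$ of $x$, and are at least $1/(4Q^2)$ apart. Their number is therefore
\[
\ll\min\{DX^\varepsilon,\,1+RQ^2\}\ll X^\varepsilon\bigl(1+(DR)^{1/2}Q\bigr).
\]
Each of them contributes at most $DQ^{-1}R^{-1/2}$ to $E$. It follows that
\[
E\ll X^\varepsilon\bigl(X^{1/2}D^{-1}+D^{3/2}\bigr)\ll X^{3/10+\varepsilon},
\]
which proves the first claim. If $x=0$, then $0\in\mathcal A_1\subset\mathcal B$, and $\alpha=0$ contributes exactly $c_0X^{1/2}$ to (\ref{r:B}). The other terms are bounded from below as before, which proves the second claim.
\end{proof}

The coefficient of $e(nx)$ in $F$ is $O(D^2X^{\varepsilon}n\exp(-2\pi n/X))$. Since $N/X=\log N$, the terms with $n>N$ contribute $O(1)$ in total. Let $F_N$ be the sum of the remaining terms, and take $\varepsilon<1/5$. For a suitable constant $C'$, the polynomial
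\[
T(x)=\frac{\Re F_N(x)+C'X^{3/10+\varepsilon}}{F_N(0)+C'X^{3/10+\varepsilon}}
\]
belongs to $\mathcal T_N$, and its constant term is $O(X^{-1/5+\varepsilon})$. This proves the upper bound in Theorem \ref{t:main}.

\section{Exponential sum estimates}

We deduce Proposition \ref{p:sum} from the classical transformation formula for
\[
\theta(z)=\sum_{n\in\mathbf Z}e(n^2z),\qquad z=x+iy,\quad y>0 .
\]
For $\alpha=a/q$ we put
\[
H_\alpha(z)=\frac{y}{q^2|z-\alpha|^2},\qquad M_\alpha(z)=\frac{g(\alpha)}{2\,(y-i(x-\alpha))}.
\]
As $|g(\alpha)|\le2/q$,
\begin{equation}\label{r:Mbound}
|M_\alpha(z)|\le\frac1{q|z-\alpha|}=\bigl(H_\alpha(z)/y\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{l:theta}
If $H_\alpha(z)\ge1/2$, then $\theta(z)^2=M_\alpha(z)+O(y^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\zeta=z-\alpha$ and $H=H_\alpha(z)$. Poisson summation in each residue class modulo $q$ gives
\[
\theta(z)=\frac1{q(-2i\zeta)^{1/2}}\sum_{h\in\mathbf Z}e\Bigl(-\frac{h^2}{4q^2\zeta}\Bigr)\sum_{n=1}^qe\Bigl(\frac{an^2+hn}q\Bigr).
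\]
The inner sums have modulus at most $\sqrt{2q}$, and the exponential factor in front of them has modulus $\exp(-\pi h^2H/2)$. The square of the term $h=0$ is $M_\alpha(z)$. As $H\ge1/2$, we obtain
\[
\theta(z)^2-M_\alpha(z)\ll\frac{\exp(-\pi H/2)}{q|\zeta|}=y^{-1/2}H^{1/2}\exp(-\pi H/2)\ll y^{-1/2}.\qedhere
\]
\end{proof}

Write $\mathcal A=\mathcal A(x,Y)$. Its elements with $Q\le q<2Q$ lie within $1/(2Q^2)$ of $x$ and are at least $1/(4Q^2)$ apart. There are $O(1)$ of them, so $|\mathcal A|\ll L$. If $\alpha\notin\mathcal A$, then $q^2|Y-i(x-\alpha)|\ge1/2$, which gives the last assertion of Proposition \ref{p:sum}.

\begin{lemma}\label{l:line}
For $Y\le y\le1$,
\[
\theta(x+iy)^2-1=\sum_{\alpha\in\mathcal A}M_\alpha(x+iy)+O(Ly^{-1/2}).
\]
\end{lemma}

\begin{proof}
The sets $\{z:H_\alpha(z)>1\}$ are the open Ford discs, which are pairwise disjoint. Suppose first that $z=x+iy$ lies in the disc of some $\alpha$. Since $|z-\alpha|^2\ge\max\{y^2,2y|x-\alpha|\}$, we have $q^2y<1$ and $|x-\alpha|<1/(2q^2)$, so $\alpha\in\mathcal A$. We apply Lemma \ref{l:theta} to $\alpha$, and (\ref{r:Mbound}) to the other elements of $\mathcal A$.

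Otherwise $|M_\alpha(z)|\le y^{-1/2}$ for every rational $\alpha$. Dirichlet's theorem provides $\alpha$ with $q\le y^{-1/2}$ and $q|x-\alpha|\le y^{1/2}$, so that $H_\alpha(z)\ge1/2$. Lemma \ref{l:theta} then gives $\theta(z)^2\ll y^{-1/2}$, and the claim holds again.
\end{proof}

We have $\theta(z)^2-1=\sum_{m\ge1}r(m)e(mz)$ and $m^{-1/2}=\sqrt2\int_0^\infty \exp(-2\pi mt)\,t^{-1/2}dt$. Hence
\[
f(x,Y)=\sqrt2\int_Y^\infty\bigl(\theta(x+iy)^2-1\bigr)\frac{dy}{(y-Y)^{1/2}} .
\]
We replace $\theta^2-1$ by $\sum_{\alpha\in\mathcal A}M_\alpha$. On $[Y,1]$ the error is $O(L^2)$, by Lemma \ref{l:line} and the bound $\int_Y^1y^{-1/2}(y-Y)^{-1/2}dy\ll L$. On $[1,\infty)$ the error is $O(L)$, since there $\theta^2-1\ll\exp(-y)$ and $|M_\alpha|\le1/y$. Finally, $\int_0^\infty(u+t)^{-1}t^{-1/2}dt=\pi u^{-1/2}$ for $\Re u>0$, so
\[
\sqrt2\int_Y^\infty M_\alpha(x+iy)\frac{dy}{(y-Y)^{1/2}}=c_0\,g(\alpha)\bigl(Y-i(x-\alpha)\bigr)^{-1/2}.
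\]
This proves Proposition \ref{p:sum}.

\section{Proof of Proposition \ref{p:local}}

Write $\alpha\equiv\sum_p\alpha_p\pmod1$, where the denominator of $\alpha_p$ is the $p$-part of $q$. By the Chinese remainder theorem, $g(k\alpha)=\prod_pg(k\alpha_p)$. Let $k_p$ be the $p$-part of $k\in\mathcal K$. Then (\ref{r:gauss}) shows that $g(k\alpha_p)=g(k_p\alpha_p)$. For $p=2$ we use here that the odd part of $k$ is $1$ modulo $4$. Therefore
\begin{equation}\label{r:product}
\nabla g_k(\alpha)=\prod_{p\nmid k}g(\alpha_p)\prod_{p\mid k}\Bigl(g(k_p\alpha_p)-g(k_p\alpha_p/\varpi_p)\Bigr).
\end{equation}
A factor in the second product vanishes if $k_p\alpha_p/\varpi_p$ is an integer. If it does not vanish and $p^v$ is the denominator of $\alpha_p$, then $v\ge1$ and $k_p\le p^{v+1}\le p^{2v}$. This proves that $\nabla g_k(\alpha)=0$ unless $k\mid q^2$.

The untruncated sum
\[
G(\alpha)=\sum_{k\in\mathcal K}k^{-1/2}\,\nabla g_k(\alpha)
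\]
thus has at most $\tau(q^2)$ non-zero terms. By (\ref{r:product}) it equals $\prod_pG_p$, where $G_p=g(\alpha_p)$ for $p\equiv1\pmod4$. For the other primes, putting $u_j=g(\varpi_p^j\alpha_p)$ and $\rho=\varpi_p^{-1/2}$, we have
\begin{equation}\label{r:Gp}
G_p=u_0+\sum_{j\ge1}\rho^j(u_j-u_{j-1})=(1-\rho)\sum_{j\ge0}\rho^ju_j .
\end{equation}

\begin{lemma}\label{l:sector}
For every rational $\alpha$, $|\Im G(\alpha)|\le\Re G(\alpha)$.
\end{lemma}

\begin{proof}
Let $p^v$ be the denominator of $\alpha_p$. If $v=0$, then $G_p=1$, so we assume that $v\ge1$. If $p\equiv1\pmod4$, then $G_p=p^{-v}>0$.

Let $p\equiv3\pmod4$. Then $\rho=1/p$, and $u_j=(-p)^{2j-v}$ for $2j<v$, while $u_j=1$ for $2j\ge v$. If $v$ is even, all $u_j$ are positive, and so is $G_p$. If $v=2s-1$, then (\ref{r:Gp}) gives
\[
G_p=p^{-s}-\Bigl(1-\frac1p\Bigr)\sum_{j=0}^{s-1}p^{j-v}=p^{-s}-p^{-2s}(p^s-1)=p^{-2s}>0 .
\]

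Finally let $p=2$, so that $\rho=2^{-1/2}$. We have $u_j=1$ for $j\ge v$ and $u_{v-1}=0$. For $j\le v-2$, the number $u_j$ is purely imaginary and has modulus $2^{j+1-v}$. Hence $\Re G_2=2^{-v/2}$ and
\[
|\Im G_2|\le(1-2^{-1/2})\,2^{1-v}\sum_{j=0}^{v-2}2^{j/2}\le\frac{1-2^{-1/2}}{2^{1/2}-1}\,2^{(1-v)/2}=2^{-v/2}.
\]
As $G(\alpha)$ is a positive multiple of $G_2$, the lemma follows.
\end{proof}

Now let $|\arg w|\le\pi/4$. By Lemma \ref{l:sector}, $\Re(G(\alpha)w)\ge0$. For $k\mid q^2$ we have $|\nabla g_k(\alpha)|\le2^{\omega(k)}\le\tau(q^2)$, so
\[
|G(\alpha)-G_D(\alpha)|\le\tau(q^2)^2/D .
\]
This gives (\ref{r:local}) with $1/D$ in place of the minimum.

On the other hand, the denominator of $k\alpha/d$ is at least $q/k$, so $|g(k\alpha/d)|\le2k/q$. Each non-zero term in (\ref{r:GD}) therefore has modulus at most $2\tau(q^2)k^{1/2}/q$, and
\[
|G_D(\alpha)|\le2\tau(q^2)^2D/q .
\]
This gives (\ref{r:local}) with $D/q$ in place of the minimum, and completes the proof of Proposition \ref{p:local}.

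\section{The lower bound}

We prove Theorem \ref{t:sieve} by comparing the mean of $T$ with its values at fractions. Arguments of this kind are known from lower bounds for the $L^1$ norms of exponential sums over primes and squarefree numbers (\cite{BR}, \cite{Vaughan}).

\begin{lemma}\label{l:peaks}
If $T\in\mathcal T_N$ and $p\equiv3\pmod4$, then
\[
\sum_{1\le a\le p^2,\ p\nmid a}T(a/p^2)\ge p-1 .
\]
\end{lemma}

\begin{proof}
By orthogonality and (\ref{r:inert}),
\[
\frac1p\sum_{a=1}^pT(a/p)=a_0+\sum_{p\mid n}a_n=a_0+\sum_{p^2\mid n}a_n=\frac1{p^2}\sum_{a=1}^{p^2}T(a/p^2),
\]
where $n$ runs over the positive frequencies in (\ref{r:cosine}). The sum in the lemma thus equals $(p-1)\sum_{a=1}^pT(a/p)$. This is at least $p-1$, because $T\ge0$ and $T(1)=1$.
\end{proof}

By the Fej\'er--Riesz theorem, $T(x)=|\sum_{n=0}^Nb_ne(nx)|^2$ for some complex $b_n$, and then $a_0=\sum|b_n|^2$. Let $\mathcal P$ be the set of primes $p\equiv3\pmod4$ in $(P,2P]$. For large $P$ we have $|\mathcal P|\gg P/\log P$. Lemma \ref{l:peaks} and (\ref{r:sieve}) now give
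\[
\frac{P^2}{\log P}\ll\sum_{p\in\mathcal P}(p-1)\le\sum_{p\in\mathcal P}\ \sum_{1\le a\le p^2,\ p\nmid a}T(a/p^2)\le\Delta(2P,N)\,a_0 .
\]
This proves Theorem \ref{t:sieve}, and completes the proof of Theorem \ref{t:main}.

Only (\ref{r:inert}) was used here. Its analogue holds for the values of any integral binary quadratic form of non-square discriminant, at every odd prime modulo which the discriminant is a non-residue. The lower bound $\gamma(N)\gg N^{-2/5-\varepsilon}$ therefore holds for the set of positive values of every such form, with a constant depending on the form.

\section{Positive definite matrices vanishing on sums of two squares}

Let $\Gamma_N$ be the graph on $\{1,\dots,N\}$ in which $x$ and $y$ are adjacent if $|x-y|\in\mathcal S$. Its Lov\'asz number $\vartheta(\Gamma_N)$ is the maximum of
\begin{equation}\label{r:theta}
\frac1{\operatorname{tr}M}\sum_{x,y}M_{xy}
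\end{equation}
over all non-zero real positive semidefinite matrices $M$ which vanish at adjacent pairs (\cite{Lovasz}). Schrijver's number $\vartheta'(\Gamma_N)$ is the same maximum over matrices with non-negative entries (\cite{Schrijver}). Both are upper bounds for the size of a set with no difference in $\mathcal S$, and $\vartheta'\le\vartheta$. The obstruction of Section 6 applies even to the smaller of the two.

\begin{corollary}\label{c:theta}
For every $\varepsilon>0$, $\vartheta'(\Gamma_N)\gg N^{3/5-\varepsilon}$.
\end{corollary}

\begin{proof}
Let $P=N^{2/5}$, let $\mathcal P$ be as in Section 6, and put
\[
\varphi(n)=\sum_{p\in\mathcal P}\bigl(1_{p\mid n}-1_{p^2\mid n}\bigr),\qquad
\eta=\sum_{p\in\mathcal P}\Bigl(\frac1p-\frac1{p^2}\Bigr),\qquad
\lambda=\frac{\Delta(2P,N)}{P^2}.
\]
The function $\varphi$ is even and non-negative. It vanishes at $0$ and, by (\ref{r:inert}), on $\mathcal S$. For $B(t)=\sum_{x=1}^Nb_xe(xt)$, orthogonality and (\ref{r:sieve}) give
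\begin{align*}
\sum_{x,y}b_x\overline{b_y}\,\varphi(x-y)
&=\sum_{p\in\mathcal P}\Bigl(\Bigl(\frac1p-\frac1{p^2}\Bigr)\sum_{a=1}^p|B(a/p)|^2-\frac1{p^2}\sum_{\substack{1\le a\le p^2\\ p\nmid a}}|B(a/p^2)|^2\Bigr)\\
&\ge\eta\,|B(0)|^2-\lambda\sum_x|b_x|^2 .
\end{align*}
Hence the matrix $M_{xy}=\varphi(x-y)+\lambda1_{x=y}$ is positive semidefinite, and the sum of its entries is at least $\eta N^2$. Its trace is $\lambda N$. Since $\eta\gg1/\log N$, and $\lambda\ll N^{2/5+\varepsilon}$ by (\ref{r:BZ}), the ratio (\ref{r:theta}) is $\gg N^{3/5-\varepsilon}$.
\end{proof}

Corollary \ref{c:theta} does not produce sets larger than those of Younis, and his exponent $1/2$ may still be the true one. If so, the Lov\'asz number of $\Gamma_N$ exceeds its independence number by a factor of at least $N^{1/10-o(1)}$.

\end{document}
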